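\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\pa}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Lg}{\mathcal L}
\newcommand{\K}{\mathcal K}

\title{\bf Non-real profiles and type II rates for a complex valued semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition on a complex analytic function $P$ of $x\in\R^N$ for the equation $\pa_tu=\Delta u+u^2$ to have a solution equivalent to $1/(T-t+P(x))$ at a blow-up point. We also determine the complex homogeneous polynomials of degree at least three that give a type I profile. Finally, we obtain single-point blow-up at the rate $(T-t)^{-\gamma}$ for every rational $\gamma\in[1,2)$ and, if $N\ge2$, for every rational $\gamma\in[1,2]\cup[4,\infty)$. The imaginary part of these solutions may dominate the real part.
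\end{abstract}

\section{Introduction}

We study the formation of singularities for
\begin{equation}\label{eq}
\pa_tu=\Delta u+u^2,\qquad u=v+i\tilde v:\R^N\times[0,T)\to\C .
\end{equation}
This equation is related to the viscous Constantin--Lax--Majda model, see \cite{GNSY}. It is locally well posed in $L^\infty$, but it has neither a coercive energy nor a comparison principle. If the maximal time $T$ is finite, we say that $u$ blows up, and we write $\tau=T-t$ throughout. A point $x_0$ is a blow-up point if $u$ is unbounded in every neighborhood of $(x_0,T)$. Blow-up is of type I if $\tau\|u(t)\|_{L^\infty}$ stays bounded, and of type II otherwise.

\medskip
For nonnegative solutions and $N\le5$, blow-up is always of type I \cite{GK}, and its profiles were classified in \cite{HV,V}. Besides the logarithmic profile constructed in \cite{BK,MZ97}, there are flat profiles $1/(1+Q(x/\tau^{1/m}))$, where $Q\ge0$ is a homogeneous polynomial of even degree $m\ge4$. Flat profiles were constructed in \cite{BK,HV}, and an example with a degenerate $Q$ and an isolated blow-up point in \cite{MZ22}.

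For non-real solutions, Guo, Ninomiya, Shimojo and Yanagida \cite{GNSY} gave criteria for global existence and for blow-up. The following results describe the singularity.

\smallskip
(A) Nouaili and Zaag \cite{NZ} constructed a non-real solution which blows up only at the origin and satisfies
\[
\Big\|\tau u(\cdot,t)-\Big(1+\frac{|\cdot|^2}{8\tau|\log\tau|}\Big)^{-1}\Big\|_{L^\infty}\le\frac C{\sqrt{|\log\tau|}} .
\]
Its imaginary part blows up too, but it is negligible compared with the real part.

(B) Duong \cite{D1,D2} constructed solutions with the same profile for the nonlinearity $u^p$. He also found the profile of their imaginary part, which is smaller by a factor $|\log\tau|$.

(C) Harada \cite{H} classified type I blow-up for $N=1$, under some assumptions. His list, which we quote from \cite{D1}, consists of the profile in (A) and of the flat profiles $1/(1+cz^{m})$ with $m$ even and $\re c>0$.

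\medskip
All these behaviors are of type I, and the constructions in (A) and (B) have a real leading profile. We ask instead which solutions $1/(\tau+P(x))$ of the ODE $u'=u^2$ can describe a singularity of \eqref{eq}. Such a function is finite for $t\le T$, $x\ne0$ exactly when $P(x)\notin(-\infty,0]$. In the analytic class we give a complete answer.

\begin{theorem}[Optimal condition for a prescribed profile]\label{th1}
Let $N\ge1$. Let $P$ be a complex valued real-analytic function near $0\in\R^N$ such that $P(0)=0$ and
\[
d(x):=\operatorname{dist}\big(P(x),(-\infty,0]\big)>0\quad\text{for small }x\ne0 .
\]
Equation \eqref{eq} has a solution on some $\R^N\times[0,T)$ with
\begin{equation}\label{equiv}
(T-t+P(x))\,u(x,t)\to1\quad\text{as }(x,t)\to(0,T)
\end{equation}
if and only if
\begin{equation}\label{cond}
|\nabla P(x)|^2=o(d(x))\quad\text{as }x\to0 .
\end{equation}
In that case one can choose $u(0)\in C_c^\infty$ so that:\\
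(i) $u$ is bounded outside every neighborhood of $x=0$;\\
(ii) $|(\tau+P(x))u(x,t)-1|\le C(\tau+|x|^2)^\varepsilon$ for $|x|\le\varepsilon$, for some $\varepsilon>0$;\\
(iii) $u(t)\to u^*$ locally uniformly on $\R^N\setminus\{0\}$, and $u^*(x)\sim1/P(x)$ as $x\to0$;\\
(iv) $\|u(t)\|_{L^\infty}\sim c\,\tau^{-\gamma}$ for some $c>0$ and some rational $\gamma\in[1,2)$.
\end{theorem}

If only the leading profile is prescribed, no condition on the gradient is needed.

\begin{theorem}[All flat type I profiles]\label{th2}
Let $Q\ne0$ be a complex homogeneous polynomial of degree $m\ge3$ on $\R^N$. There is a type I solution of \eqref{eq} such that
\begin{equation}\label{flat}
(1+Q(z))\,\tau u(z\tau^{1/m},t)\to1\quad\text{as }t\to T,\text{ locally uniformly in }z\in\R^N,
\end{equation}
if and only if $\inf_{\R^N}|1+Q|>0$. In that case one can choose $u(0)\in C_c^\infty$ so that $u$ blows up only at the origin.
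\end{theorem}

\begin{theorem}[Blow-up rates]\label{th3}
Let $\gamma$ be rational. Assume that $1\le\gamma<2$, or that $N\ge2$ and $\gamma\in\{2\}\cup[4,\infty)$. Then \eqref{eq} has a solution which blows up only at the origin and satisfies
\[
c\,\tau^{-\gamma}\le\|u(t)\|_{L^\infty}\le C\tau^{-\gamma}.
\]
If $1<\gamma<2$, we may also require that $\|\tilde v(t)\|_{L^\infty}\sim2\|v(t)\|_{L^\infty}\sim\tau^{-\gamma}$, and that $\tau u(y\sqrt\tau,t)\to1$ locally uniformly in $y$.
\end{theorem}

\noindent{\bf Remarks.}

1) The imaginary part can dominate the final profile. For $P=i|x|^4$, formulas \eqref{est}, \eqref{U1} and \eqref{close} below give
\[
\tilde v^*(x)\sim-\frac1{|x|^4},\qquad v^*(x)\sim\frac{128\,|\log|x||}{|x|^2}\qquad\text{as }x\to0 .
\]

2) Theorem \ref{th2} allows odd degrees and degenerate polynomials. For $N=1$ it yields the profiles $1/(1+iz^3)$ and $1/(1+(i-1)z^4)$, which are not in the list quoted in (C). It also covers $iQ_0$ for every nonzero real homogeneous $Q_0$ of degree at least $3$.

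3) For $1<\gamma<2$, the type II behavior is invisible on compact sets in similarity variables. It is carried by a thin front which converges to the origin from a distance much larger than $\sqrt\tau$.

4) By (iv), the range $\mathbb Q\cap[1,2)$ is exactly the set of rates produced by Theorem \ref{th1}. The rates $\gamma\ge2$ come from another mechanism. We do not know whether rates in $(2,4)$ or irrational rates occur at a single point, and we do not claim to describe all singularities of \eqref{eq}.

\bigskip
The proofs of Theorems \ref{th1} and \ref{th2} have three steps.
\begin{itemize}
\item We improve the ODE solution to arbitrary order. This idea is used for Schr\"odinger equations in \cite{CMZ,CHM}, and logarithmic series of this kind appear in \cite{KL}.
\item We control the region $|x|\lesssim\sqrt\tau$ by the finite-dimensional reduction and the topological argument of \cite{BK,MZ97}, which are also the basis of \cite{NZ}.
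\item We control the remaining region by the maximum principle. For Theorem \ref{th1} we use a barrier which follows the solution across the front. For Theorem \ref{th2} we argue point by point, as in \cite{MZ22}, using invariant discs. Invariant half-planes were used in \cite{GNSY}.
\end{itemize}
For $\gamma\ge2$ we let a complex double pole touch the real space. Such poles are studied in \cite{FKW}. Our solutions then have a positive Fourier transform in $x_1$, supported on a half-line. Positivity was exploited in \cite{GNSY}, and one-sided spectra in \cite{J}.

Section 2 formulates the problem, and Section 3 solves it in similarity variables. Theorems \ref{th1} and \ref{th2} are proved in Section 4, and Theorem \ref{th3} in Section 5.

\section{Formulation of the problem}

For $a,b\in\C^N$ we write $a\cdot b=\sum a_jb_j$, without conjugation. Let $P$ be smooth, with $P(0)=0$ and $P(x)\notin(-\infty,0]$ for $x\ne0$. Then $V=\tau+P(x)$ avoids $(-\infty,0]$, so that its principal logarithm is smooth. Given $n\ge1$, set
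\[
\mu=\max_{1\le j\le2n+2}\big(|D^jP|\,|V|^{j/2-1}\big)^{1/j},\qquad \Lambda=2+|\log V| .
\]

\begin{lemma}[Approximate solution]\label{approx}
There are smooth functions $U_0=1/V,U_1,\dots,U_n$ of $(x,\tau)$ such that $\hat U=\sum_{i=0}^nU_i$ and $\hat R=\Delta\hat U+\hat U^2-\pa_t\hat U$ satisfy, on any set where $\mu$ is bounded,
\begin{equation}\label{est}
|U_i|\le C\frac{\mu^{2i}\Lambda^C}{|V|},\qquad|\nabla U_i|\le C\frac{\mu^{2i+1}\Lambda^C}{|V|^{3/2}},\qquad|\hat R|\le C\frac{\mu^{2n+2}\Lambda^C}{|V|^2}.
\end{equation}
Moreover,
\begin{equation}\label{U1}
V^2U_1=V\Delta P-2(\nabla P\cdot\nabla P)\log V .
\end{equation}
\end{lemma}
\textit{Proof}: Let $\mathcal M_i^e$ be the span of the monomials
\[
\pa^{\alpha_1}P\cdots\pa^{\alpha_j}P\;V^{i-j-e}(\log V)^l,\qquad|\alpha_1|,\dots,|\alpha_j|\ge1,\quad|\alpha_1|+\dots+|\alpha_j|=2i .
\]
If it involves derivatives of order at most $2n+2$, such a monomial is bounded by $\mu^{2i}|V|^{-e}\Lambda^l$. The Laplacian maps $\mathcal M_i^e$ into $\mathcal M_{i+1}^{e+1}$, and $\mathcal M_i^1\mathcal M_{i'}^1\subset\mathcal M_{i+i'}^2$. Since $\pa_tV=-1$, every element of $\mathcal M_i^0$ has a primitive in $t$ which lies in $\mathcal M_i^{-1}$. So we can define $U_i\in\mathcal M_i^1$ inductively by
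\[
\pa_t(V^2U_i)=V^2\Big(\Delta U_{i-1}+\sum_{j=1}^{i-1}U_jU_{i-j}\Big).
\]
For $i=1$ this gives \eqref{U1}. The left-hand side equals $V^2(\pa_tU_i-2U_0U_i)$, hence $\hat R=\Delta U_n+\sum_{i,j\le n,\ i+j>n}U_iU_j$. The first and third estimates follow. For the second, note that one space derivative multiplies the bound on a monomial by $C\mu|V|^{-1/2}$. $\blacksquare$

\medskip
We will take for $U$ a cut-off version of $\hat U$, set $R=\Delta U+U^2-\pa_tU$, and look for $u=U+\psi$. Let $\eta(x,\tau)>0$ be a continuous threshold, and let $\theta=\theta(\psi)$ be the point of the disc $\{|\cdot|\le\eta\}$ nearest to $\psi$. We consider the truncated equation
\begin{equation}\label{trunc}
\pa_t\psi=\Delta\psi+\frac2\tau\psi+\Big(2U-\frac2\tau+\theta\Big)\theta+R .
\end{equation}
As long as $|\psi|\le\eta$ everywhere, $u=U+\psi$ solves \eqref{eq}, and Kato's inequality gives
\begin{equation}\label{kato}
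\pa_t|\psi|\le\Delta|\psi|+(2\re U+\eta)|\psi|+|R| .
\end{equation}
The functions $U,R,\eta$ depend only on $(x,\tau)$. From now on, all constants are independent of $T$, which is chosen small at the end.

\section{The construction in similarity variables}

\begin{prop}[Control of the inner region]\label{inner}
Let $\kappa\in\frac14+\frac12\N$ and $\varepsilon\in(0,1)$. Assume that, for small $\tau$,
\begin{equation}\label{H}
\begin{gathered}
|U|+|R|+\eta\le C\tau^{-C}\quad\text{on }\R^N,\\
|\tau U-1|+\tau\eta\le C\tau^\varepsilon\quad\text{and}\quad|R|\le C\tau^\kappa\quad\text{for }|x|\le\tau^{2/5}.
\end{gathered}
\end{equation}
Let $y_0\ge1$. If $T$ is small, then \eqref{trunc} has a solution $\psi\in C([0,T);L^\infty)$ such that $\psi(0)\in C_c^\infty(|x|<\sqrt T)$ and
\begin{equation}\label{in}
|\psi|\le C\tau^{\kappa-1}\quad\text{for }|x|\le y_0\sqrt\tau .
\end{equation}
\end{prop}
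\textit{Proof}: The right-hand side of \eqref{trunc} is globally Lipschitz in $\psi$ on compact time intervals. Hence solutions exist on $[0,T)$ and depend continuously on their data. Set
\[
y=x/\sqrt\tau,\qquad s=-\log\tau,\qquad s_0=-\log T,\qquad q(y,s)=\tau^{1-\kappa}\psi(x,t).
\]
With $\Lg=\Delta-\frac12y\cdot\nabla+1$, we obtain
\[
\pa_sq=(\Lg+\kappa)q+f,\qquad f=\tau^{-\kappa}\big[(2\tau U-2+\tau\theta)\tau\theta+\tau^2R\big].
\]
Since $|\theta|\le\min(|\psi|,\eta)$, we have $|f|\le Ce^{-\varepsilon s}(|q|+1)$ for $|y|\le e^{s/10}$, and $|f|\le Ce^{Cs}$ everywhere. Denoting by $\|\cdot\|$ the norm of $L^2(e^{-|y|^2/4}dy)$, it follows that
\[
\|f\|\le Ce^{-\varepsilon s}(\|q\|+1).
\]
In this space $\Lg$ is self-adjoint, with eigenvalues $1-j/2$, $j\in\N$, and Hermite polynomials as eigenfunctions. Let $\Pi$ be the orthogonal projection on the space $E$ of polynomials of degree less than $2\kappa+2$. Then $\Lg+\kappa\ge\frac14$ on $E$, and $\Lg+\kappa\le-\frac14$ on $E^\perp$. No nonzero element of $E$ is orthogonal to $C_c^\infty(|y|<1)$, so there is a linear map $I:E\to C_c^\infty(|y|<1)$ with $\Pi I=\mathrm{Id}$. We take
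\[
q(s_0)=I\lambda,\qquad\lambda\in E,\quad\|\lambda\|\le1 .
\]
As long as $\|\Pi q\|\le1$, the component $q_-=q-\Pi q$ satisfies
\[
\tfrac d{ds}\|q_-\|\le-\tfrac14\|q_-\|+Ce^{-\varepsilon s_0}(\|q_-\|+2).
\]
Hence $\|q_-\|\le\|I\|+1$ if $s_0$ is large. At a first time when $\|\Pi q\|=1$, we therefore have $\frac d{ds}\|\Pi q\|\ge\frac14-Ce^{-\varepsilon s_0}>0$.

Suppose that such a time $s_*(\lambda)$ exists for every $\lambda$. By this transverse crossing, $s_*$ is continuous, and $s_*=s_0$ when $\|\lambda\|=1$. Then $\lambda\mapsto\Pi q(s_*(\lambda))$ retracts the unit ball of $E$ onto its boundary, which is impossible. So $\|q(s)\|\le C$ for all $s\ge s_0$, for some $\lambda$.

Finally, $|f|\le C(|q|+1)$ for $|y|\le y_0+1$, and $q(s_0)$ is bounded. Local parabolic estimates give $|q|\le C$ for $|y|\le y_0$, which is \eqref{in}. $\blacksquare$

\medskip
It remains to show that the truncation is never active. In both applications, $|\psi(0)|\le\eta/2$ by \eqref{in}, and $\sup_x|\psi|/\eta$ is continuous in time. It is therefore enough to prove that, for every $t_1<T$,
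\begin{equation}\label{boot}
|\psi|\le\eta\ \text{ on }\R^N\times[0,t_1]\quad\Longrightarrow\quad|\psi|\le\eta/2\ \text{ on }\R^N\times[0,t_1].
\end{equation}

\section{Asymptotic behavior of $u(t)$}

We use two facts of subanalytic geometry, see \cite{BM,DM}.
\begin{itemize}
\item[(S1)] If $f,g$ are continuous subanalytic functions on a closed ball and $f^{-1}(0)\subset g^{-1}(0)$, then $|g|^p\le C|f|$ for some $p,C>0$ (\L ojasiewicz inequality).
\item[(S2)] A bounded subanalytic family of nonempty sets, indexed by $\tau\in(0,1)$, has a subanalytic selection. A bounded subanalytic function of $\tau$ is a convergent Puiseux series near $\tau=0$.
\end{itemize}

\subsection{Proof of Theorem \ref{th1}: the condition is sufficient}

\textit{Step 1: Choice of $U$ and $\eta$.} Assume \eqref{cond}. Since $d\le|P|$, we get successively $\nabla P(0)=0$ and $D^2P(0)=0$. By (S1), there are $k_0\ge2$ and $\delta\in(0,\frac13]$ such that, near the origin,
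\[
d\ge c|x|^{k_0},\qquad|\nabla P|^2\le C|x|^{2\delta}d .
\]
Let $\chi$ be a cut-off function with small support, equal to $1$ near $0$. Replacing $P$ by $(\chi\sqrt P+1-\chi)^2$, we may assume that $P$ is smooth on $\R^N$, equals $1$ for large $x$, and avoids $(-\infty,0]$ for $x\ne0$. Set
\[
r^2=\tau+\frac{|x|^2}{1+|x|^2}.
\]
We have $|V|\ge d$, and $|V|\ge\tau/2$ when $x$ is small and $|x|^2\le\tau$. Therefore, for $\tau\le1$,
\begin{equation}\label{Vr}
cr^{k_0}\le|V|\le Cr^2,\qquad\mu\le Cr^\delta .
\end{equation}
For the bound on $\mu$ we used $|\nabla P|^2\le Cr^{2\delta}|V|$, $|D^2P|\le Cr$, and $|V|^{j/2-1}\le Cr^{j-2}\le Cr^{j/3}$ for $j\ge3$.

Fix any $K\ge k_0+1$, then $\kappa\ge K/2$ in $\frac14+\frac12\N$, then $n$ large. Set $U=\chi\hat U$ and $\eta=r^\delta/|V|$. By \eqref{est} and \eqref{Vr},
\begin{equation}\label{UR}
|VU-1|\le Cr^\delta,\qquad|R|\le Cr^{2n\delta}|V|^{-2}\le Cr^K|V|^{-2}.
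\end{equation}
For $|x|\le\tau^{2/5}$ we have $V=\tau(1+O(\tau^{1/5}))$ and $r\le2\tau^{2/5}$. So \eqref{H} holds for $n$ large. Let $\psi$ be given by Proposition \ref{inner}, with $y_0$ chosen below.

\medskip
\textit{Step 2: A barrier.} Let $\alpha=\delta/(2k_0)$ and
\[
\Omega=\frac{r^K}{|V|^2}\exp\Big(\frac tT-\frac{B\tau}{r^2}-|V|^{\alpha-1}\re V\Big).
\]
The exponent is bounded, so $\Omega$ is comparable to $r^K|V|^{-2}$. Differentiating in time,
\[
\frac{\pa_t\Omega}\Omega\ge2\re\frac1V+\frac1T+\frac{B(r^2-\tau)}{r^4}-\frac K{2r^2}+\alpha|V|^{\alpha-1}.
\]
We have $|\nabla r^2|\le Cr$, $|\Delta r^2|\le C$, and $|\nabla P|^2/|V|+|\Delta P|\le Cr^{2\delta}$. Hence, with $C$ independent of $B$,
\[
\frac{|\Delta\Omega|}\Omega\le C\Big(\frac1{r^2}+\frac{(B+B^2)\tau}{r^4}+\frac{r^{2\delta}}{|V|}\Big).
\]
Also $2\re U+\eta\le2\re(1/V)+Cr^\delta/|V|$ by \eqref{UR}.

Consider the region $|x|\ge y_0\sqrt\tau$, where $\tau/r^2\le2/y_0^2$ if $T$ is small. Choose $B$ large and then $y_0$ large. The term $B(r^2-\tau)/r^4$ then absorbs the terms in $r^{-2}$ and $\tau r^{-4}$. Next, \eqref{Vr} gives $r^\delta/|V|\le Cr^{\delta/2}|V|^{\alpha-1}$. So the terms $Cr^\delta/|V|$ are absorbed by $\alpha|V|^{\alpha-1}$ when $r\le r_0$, for a small $r_0$. When $r\ge r_0$ they are bounded, and absorbed by $1/(2T)$. We conclude that
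\[
\pa_t\Omega-\Delta\Omega-(2\re U+\eta)\Omega\ge\frac\Omega{2T}\ge\frac{c|R|}T\qquad\text{for }|x|\ge y_0\sqrt\tau .
\]

\textit{Step 3: Conclusion.} Assume that $|\psi|\le\eta$ on $[0,t_1]$. For $|x|\le y_0\sqrt\tau$, estimate \eqref{in} gives $|\psi|\le C\tau^{K/2-1}\le CT\Omega$. Outside this region, $\psi(0)=0$. By \eqref{kato} and the comparison principle,
\begin{equation}\label{close}
|u-U|=|\psi|\le CT\,r^K|V|^{-2}\qquad\text{on }\R^N\times[0,t_1].
\end{equation}
By \eqref{Vr}, the right-hand side is at most $CT\eta$. This proves \eqref{boot}. Thus $u$ solves \eqref{eq}, and \eqref{close} holds on $[0,T)$. Items (i) and (ii) follow from \eqref{UR} and \eqref{close}. Item (iii) follows from them by parabolic regularity.

To prove (iv), let $\mathfrak m(\tau)=\min_{|x|\le\varepsilon}|\tau+P(x)|$, so that $0<\mathfrak m(\tau)\le\tau$. By (i) and (ii), $\|u(t)\|_{L^\infty}\sim1/\mathfrak m(\tau)$. By (S2), $\mathfrak m(\tau)\sim c\tau^\gamma$ with $\gamma\ge1$ rational, and the minimum is reached along a Puiseux curve $x(\tau)\to0$. Suppose that $\gamma>1$. Differentiating the Puiseux series $\tau+P(x(\tau))=O(\tau^\gamma)$, we get $|\nabla P|\,|x'|\ge\frac12$ for small $\tau$. Along the curve, $|\nabla P|^2\le Cd\le C\tau^\gamma$, so $|x'|\ge c\tau^{-\gamma/2}$. Since $x'$ is integrable at $0$, we obtain $\gamma<2$. $\blacksquare$

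\subsection{Proof of Theorem \ref{th1}: the condition is necessary}

Assume \eqref{equiv}, and suppose that $|\nabla P(x_j)|^2\ge c\,d(x_j)$ for a sequence of nonzero points $x_j\to0$. Set
\[
\tau_j=\max(0,-\re P(x_j))+d(x_j),\qquad \varrho_j=|\tau_j+P(x_j)|,\qquad\lambda_j=\frac{\varrho_j}{|\nabla P(x_j)|}.
\]
Then $\varrho_j\le2d(x_j)$, so $\lambda_j^2/\varrho_j$ is bounded. Along a subsequence it tends to some $\beta\ge0$, and
\[
\varrho_j^{-1}\big(\tau_j-\lambda_j^2\sigma+P(x_j+\lambda_j\xi)\big)\to W(\xi,\sigma)=\zeta_0+a\cdot\xi+\xi\cdot A\xi-\beta\sigma
\]
locally uniformly on $\R^N\times(-\infty,0]$. Here $a\in\C^N$, $|a|=1$, and $A=\frac\beta2D^2P(0)$.

By \eqref{equiv}, the functions $\varrho_ju(x_j+\lambda_j\xi,T-\tau_j+\lambda_j^2\sigma)$ converge locally uniformly to $1/W$ on $\{W\ne0\}$. So $1/W$ solves $\pa_\sigma w=\Delta w+\beta w^2$ there. This means that
\[
W\operatorname{tr}A=(a+2A\xi)\cdot(a+2A\xi).
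\]
If $\beta>0$, differentiating in $\sigma$ gives $\operatorname{tr}A=0$. If $\beta=0$, then $A=0$. In both cases the right-hand side vanishes identically, whence $a\cdot a=0$ and $Aa=0$. On the real vectors $\xi=\zeta\bar a+\bar\zeta a$, $\zeta\in\C$, we find
\[
W(\xi,0)=\zeta_0+\zeta+(\bar a\cdot A\bar a)\zeta^2 .
\]
This nonconstant holomorphic polynomial takes the value $-1$, with nonzero local degree. By uniform convergence, $\varrho_j^{-1}(\tau_j+P(x_j+\lambda_j\xi))$ also takes the value $-1$ for large $j$, at some bounded $\xi$. Thus $P$ takes negative values arbitrarily near $0$, a contradiction. $\blacksquare$

\subsection{Proof of Theorem \ref{th2}}

If $\tau|u|\le C$, then \eqref{flat} gives $|1+Q|\ge1/C$. Conversely, assume that $|1+Q|\ge c_0$, with $0<c_0<1$. By homogeneity, $Q$ takes no value in the open convex cone
\[
S=\{\zeta\in\C:\ |\lambda+\zeta|<c_0\lambda\ \text{ for some }\lambda>0\}.
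\]
Since $S+S\subset S$, we have
\begin{equation}\label{cone}
\zeta\notin S,\quad\lambda>0,\quad|e|<c_0\lambda\quad\Longrightarrow\quad\zeta+\lambda+e\notin S .
\end{equation}
We set
\[
\nu=2m-2,\qquad p_1=\nu-\tfrac14,\qquad p_2=\nu-\tfrac12,\qquad P=Q+M|x|^\nu,\qquad b(x)=\min(|x|,1)^\nu,
\]
where $M\ge1$ is fixed in Step 2 and depends only on $Q$. Note that $|V|\ge c_0(\tau+b)$. Condition \eqref{cond} may fail for this $P$. The point is that the logarithmic term in \eqref{U1} always has a favorable effect.

Let $\chi_0$ be a smooth cut-off, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, with $0\le\chi_0\le1$. Set
\[
U=\chi_0\Big(\frac{|x|^{p_1}}\tau\Big)\hat U,\qquad\eta=\frac{10}{c_0(\tau+b)}\min\Big(1,\ \tau+\frac{|x|^3}\tau\Big).
\]
Fix $L\ge1+14/c_0$ with $L(p_1/p_2-1)\ge2$, then $\kappa\ge Lp_1/2$, then $n$ large.

For $|x|^{p_1}\le4\tau$ we have $|\nabla P|^2/|V|\le C|x|^{1/4}$, so $\mu$ is bounded by a positive power of $\tau$. By \eqref{est}, for small $\tau$,
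\[
|U|\le\frac2{c_0(\tau+b)},\qquad|R|\le C\tau^{-2}\ \text{ on }\R^N,\qquad|R|\le C\tau^\kappa\ \text{ for }|x|^{p_1}\le\tau .
\]
Thus \eqref{H} holds. Let $\psi$ be given by Proposition \ref{inner}, and assume that $|\psi|\le\eta$ on $[0,t_1]$. We prove \eqref{boot}.

\medskip
\textit{Step 1: The region $|x|^{p_2}\le2\tau$.} Let $\Omega=\tau^{-1-L}(\tau+|x|^2)^{Lp_1/2}$. If $y_0$ is large, then $\pa_t\Omega-\Delta\Omega\ge L\Omega/\tau$ for $|x|\ge y_0\sqrt\tau$. Moreover, $2|U|+\eta\le(L-1)/\tau$ and $|R|\le C\Omega/\tau$ everywhere. By \eqref{kato}, \eqref{in} and comparison, $|\psi|\le C\Omega$. In particular,
\begin{equation}\label{step1}
|\psi|\le C\tau\qquad\text{for }|x|^{p_2}\le2\tau .
\end{equation}
Since $\eta\ge5$ for $|x|^{p_2}\le\tau$, we get $|\psi|\le\eta/2$ there.

\medskip
\textit{Step 2: A disc containing the values of $u$.} Fix $x_0\ne0$ and set
\[
\tau_0=\min(T,|x_0|^{p_2}),\qquad t_0=T-\tau_0,\qquad\ell^2=\tau_0^{1-1/(8\nu)},\qquad b_0=b(x_0).
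\]
Then $\ell=o(\min(|x_0|,1))$ as $T\to0$, uniformly in $x_0$, and $b_0\ge\tau_0^2$. Suppose that $t_0\le t_1$. We claim that there is an angle $\vartheta$ with $\cos\vartheta\ge c_0$ such that
\begin{equation}\label{disc}
\phi:=H|u|^2-\re(e^{-i\vartheta}u)\le0\quad\text{on }B(x_0,\ell)\times\{t_0\},\qquad\text{where }H=(\tau+b_0)\cos\vartheta .
\end{equation}
If $t_0=0$, then $u(0)=U(0)$ on this ball. If $U(0)$ vanishes there, we take $\vartheta=0$. In all other cases, $x_0$ is small and
\[
\tfrac13|x_0|^{p_1}\le\tau_0\le|x_0|^{p_2},\qquad\ell^2\le\tau_0|x_0|^{-1/8}.
\]
Put $\tilde u=\hat U$ if $t_0=0$, and $\tilde u=u=\hat U+\psi$ if $t_0>0$. On the ball, $u$ is $\tilde u$ times a number in $[0,1]$. So it suffices to prove that $\re(e^{i\vartheta}/\tilde u)\ge H$ at time $t_0$.

In the rest of this step, the constants in $O(\cdot)$ depend only on $Q$, provided that $T$ is small in terms of $M$ and $n$. On the ball, $|V|=O(|x_0|^m)$ and $|D^jP|\le C|x_0|^{m-j}$. Hence $\mu^2\le C|x_0|^\nu/|V|$, and $|V|\mu^4\Lambda^C=o(|x_0|^\nu)$. Also $V\Delta P=O(|x_0|^\nu)$. By \eqref{est}, \eqref{U1} and \eqref{step1},
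\[
1/\tilde u=V+2(\nabla P\cdot\nabla P)\log V+O(|x_0|^\nu).
\]
Let $a=\nabla P(x_0)$ and $\Lambda_0=-\log|V(x_0,\tau_0)|$. Then $|a|^2=O(|x_0|^\nu)$ and $0<\Lambda_0\le C|\log|x_0||$. Since $\ell|x_0|^{m-1}=o(\tau_0)$, we have $\log V=-\Lambda_0+O(1)$ on the ball. Since $\ell^2|x_0|^{m-2}=o(|x_0|^\nu)$, we obtain, for $|\xi|\le\ell$,
\[
\frac1{\tilde u(x_0+\xi,t_0)}-\tau_0=Z(\xi)+O(|x_0|^\nu),\qquad Z(\xi)=P(x_0)+a\cdot\xi-2\Lambda_0\,a\cdot a .
\]
Now introduce the \emph{real} vector $h=-2\Lambda_0(a+\bar a)$. It satisfies $a\cdot h=-2\Lambda_0(a\cdot a+|a|^2)$ and $|h|^2|x_0|^{m-2}=o(|x_0|^\nu)$. By Taylor's formula,
\[
Z(\xi)=Q(x_0+\xi+h)+M|x_0|^\nu+2\Lambda_0|a|^2+o(|x_0|^\nu).
\]
As $Z$ is affine, every convex combination of values of $1/\tilde u-\tau_0-b_0$ on the ball has the form
\[
\zeta+(M-1)b_0+2\Lambda_0|a|^2+O(b_0),\qquad\zeta\notin S .
\]
We fix $M$ so large that, by \eqref{cone}, none of these points is in $S$. Separating the two convex sets, we find $\vartheta$ such that $\re(e^{i\vartheta}\,\cdot)$ is negative on $S$ and $\re\big(e^{i\vartheta}(1/\tilde u-\tau_0-b_0)\big)\ge0$ on the ball. The first property gives $\cos\vartheta\ge c_0$. This proves \eqref{disc}.

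\medskip
\textit{Step 3: The region $|x|^{p_2}\ge\tau$.} Using \eqref{eq} and the identity $2\re u\,\re(e^{-i\vartheta}u)=\re(e^{-i\vartheta}u^2)+|u|^2\cos\vartheta$, we compute
\[
\pa_t\phi-\Delta\phi=2(\re u)\phi-2H|\nabla u|^2\le2(\re u)\phi .
\]
On $B(x_0,\ell)\times[t_0,t_1]$ we have $|u|\le|U|+\eta\le C/(\tau+b_0)$, and so $\phi\le Cb_0^{-2}$. We compare $\phi^+$ with the solution of the heat equation in the ball with zero initial data and constant boundary data. This gives
\[
\phi(x_0,t)\le Cb_0^{-2}\Big(\frac{\tau_0+b_0}{b_0}\Big)^Ce^{-c\ell^2/\tau_0}\le\tau_0^{-C}\exp\big(-c\tau_0^{-1/(8\nu)}\big)\le1
\]
for small $T$. Thus $H|u|^2\le|u|+1$ at $x_0$, and, as $H\le2$,
\[
|u(x_0,t)|\le\frac1H+1\le\frac3{c_0(\tau+b_0)}\qquad\text{for }t_0\le t\le t_1 .
\]
In the region $|x|^{p_2}\ge\tau$ we have $|x|^3\ge\tau$, so $|\psi|\le|u|+|U|\le5/(c_0(\tau+b))=\eta/2$. This proves \eqref{boot}.

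Therefore $u$ solves \eqref{eq} and $|u|\le C/(\tau+b(x))$. It is of type I and bounded away from the origin. Finally, since $p_2>m$ and $\nu>m$, the limit \eqref{flat} follows from \eqref{step1} and \eqref{est}. $\blacksquare$

\section{Blow-up rates}

We prove Theorem \ref{th3} in this section.

\subsection{Rates below $2$}

For $\gamma=1$, apply Theorem \ref{th1} to $P=i|x|^4$. If $1<\gamma<2$, write $\gamma=k/m$ with even integers $k,m$ so large that $k<2m-2$. Take
\[
P(x)=-|x|^m+i|x|^k .
\]
Then $d=|x|^k$ and $|\nabla P|^2=O(|x|^{2m-2})$, so Theorem \ref{th1} applies. We have $V=(\tau-|x|^m)+i|x|^k$. Hence $1/V$ is of size $\tau^{-\gamma}$ only where $|x|^m\sim\tau$, and there $1/V\sim\tau^{-\gamma}/(X+i)$ with $X=\tau^{-\gamma}(\tau-|x|^m)$. On the real line, the modulus, the imaginary part and the real part of $1/(X+i)$ have maximal absolute values $1$, $1$ and $\frac12$. All the claims now follow from (i) and (ii). $\blacksquare$

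\subsection{Rates $\gamma=2$ and $\gamma\ge4$}

Let $N\ge2$ and $x=(x_1,x')$. In this subsection $\nabla$ and $\Delta$ act on $x'$, and time is shifted so that blow-up occurs at $t=0$, with $\tau=-t$. We look for
\begin{equation}\label{fourier}
u(x,t)=\int_0^\infty6k\,e^{kG(k,x',t)+ikx_1}\,dk,\qquad G=g(x',t)+\frac{h(k,x',t)}k,
\end{equation}
where $G$ is real, $h$ is bounded and $g<0$. A constant $G$ gives the steady state $6/(G+ix_1)^2$. Set
\[
\K G(k)=\int_0^112\vartheta^2(1-\vartheta)G(\vartheta k)\,d\vartheta,\qquad\Theta=h(\vartheta k)+h((1-\vartheta)k)-h(k).
\]
The square of $u$ corresponds to a convolution on $(0,k)$. Substituting \eqref{fourier} in \eqref{eq}, we see that it suffices to solve
\begin{equation}\label{G}
\pa_tG-\Delta G+k^2(1-\K)G=k\,\mathcal N(G),\qquad\mathcal N(G)=|\nabla G|^2+\int_0^16\vartheta(1-\vartheta)(e^\Theta-1-\Theta)\,d\vartheta .
\end{equation}
This equation is invariant under the addition of a constant to $G$.

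Let $\mathcal S$ be the Banach algebra of $C^3$ functions $F$ on $(0,\infty)$ such that $(k\pa_k)^jF$ is bounded for $j\le3$. Dilations are isometries of $\mathcal S$.

\begin{lemma}[Linear estimate]\label{lin}
Let $\re\sigma>0$. There is a linear map which sends $F\in\mathcal S$ to a solution $G$ of $\sigma G+k^2(1-\K)G=kF$, having a limit $g$ as $k\to\infty$, with
\[
|\sigma|^{1/2}\|G\|_{\mathcal S}+\|k(G-g)\|_{\mathcal S}\le C\|F\|_{\mathcal S}.
\]
The constant $C$ is absolute.
\end{lemma}
\textit{Proof}: By scaling we may assume that $|\sigma|=1$, so that $|\sigma+k^2|\ge\max(1,k^2)$. The operator $\K$ averages with respect to a probability density of mean $3/5$. The function $\Phi(k)=k/(1+k)$ is concave, so $\K\Phi(k)\le\Phi(3k/5)$. Treating the cases $k\le\frac12$ and $k\ge\frac12$ separately, we get
\[
\max(1,k^2)\Phi-k^2\K\Phi\ge\tfrac2{45}k .
\]
Hence the Neumann series for $G=(kF+k^2\K G)/(\sigma+k^2)$ converges, and $|G|\le C\sup|F|$.

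Let $J=\K G=12k^{-4}\int_0^kl^2(k-l)G(l)\,dl$. It has one more bounded derivative $k\pa_k$ than $G$. By induction, $G$ and $J$ are bounded in $\mathcal S$, and so is
\[
E:=k(G-J)=\frac{k^2F-\sigma kJ}{\sigma+k^2}.
\]
The identity $(k^4J)''=12k^2G$ can be written $(k^8J')'=12k^5E$. Therefore
\[
E_1(k):=k^2J'(k)=12\int_0^1\vartheta^5E(\vartheta k)\,d\vartheta
\]
is bounded in $\mathcal S$. So $J$ has a limit $g$, and $k(J-g)=-\int_1^\infty E_1(\vartheta k)\vartheta^{-2}d\vartheta$ is bounded in $\mathcal S$. $\blacksquare$

\medskip
\textit{Step 1: The prescribed distance to the pole.} If $\gamma=2$, let $D=\tau+|x'|^2$ and $n=2$. If $\gamma\ge4$, write $\gamma=2p/p'$ with positive integers $p\ge2p'$, and let
\[
D(x',t)=(\tau-|x'|^{2p'})^2+|x'|^{2p},\qquad n=2p .
\]
In both cases $D$ is a polynomial of degree $n$. For small $x'$ and small $\tau\ge0$,
\begin{equation}\label{D}
D\ge c(|x'|+\tau)^n,\qquad c\tau^{\gamma/2}\le\min_{x'}D\le C\tau^{\gamma/2}.
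\end{equation}

\textit{Step 2: Function spaces.} Let $\mathcal A$ be the Banach algebra of real functions $F(k,x',t)$ whose Fourier transform in $(x',t)$ satisfies
\[
\iint\|\hat F(\cdot,\xi,\omega)\|_{\mathcal S}\,(1+|\xi|+|\omega|)^{n+2}\,d\xi\,d\omega<\infty .
\]
Let $\mathcal X$ be the space of functions $G=g+h/k$, with $g$ independent of $k$, such that $G,\nabla G,h\in\mathcal A$. Its norm controls that of $g=\lim_{k\to\infty}G$ in $C^{n+2}$. Multiplication by a function in $C_c^\infty(\R_t)$ is bounded on both spaces. The map $\mathcal N:\mathcal X\to\mathcal A$ is analytic and vanishes to second order at $0$. Applying Lemma \ref{lin} with $\sigma=1+i\omega+|\xi|^2$, we get a bounded operator $\mathcal T:\mathcal A\to\mathcal X$ such that
\[
\big(\pa_t+1-\Delta+k^2(1-\K)\big)\mathcal TF=kF .
\]

\textit{Step 3: Solutions of the linearized equation.} For $a\in C_c^\infty(0,\infty)$, set
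\[
\mathcal Wa(k)=\frac{2k}{15}a(k)+\int_0^k\Big(1-\frac{l^2}{5k^2}\Big)a(l)\,dl .
\]
Then
\[
k^4\K\mathcal Wa=\int_0^k(k^2-l^2)\Big(k^2-\frac{l^2}5\Big)a(l)\,dl,
\]
because both sides vanish near $0$ and have second derivative $12k^2\mathcal Wa$. It follows that $k^2(1-\K)\mathcal Wa=\mathcal W(l^2a)$. So if $a(l,x',t)$ solves $\pa_ta=\Delta a-l^2a$, then $G=\mathcal Wa$ solves \eqref{G} with zero right-hand side, and $g=\int_0^\infty a\,dl$.

Choose real $\varphi_0,\dots,\varphi_n\in C_c^\infty(1,2)$ with $\int\varphi_i(l)(-l^2)^jdl=\delta_{ij}$ for $j\le n$. Let $\mathcal G$ be the space of real polynomials in $x'$ multiplied by $e^{-|x'|^2/8}$. For $f_0,\dots,f_n\in\mathcal G$, take
\[
a=\sum_{i=0}^n\varphi_i(l)\,e^{-l^2t}\,e^{t\Delta}f_i ,
\]
which is defined for $t>-2$. Then $\pa_t^jg(\cdot,0)=\sum_{i\le j}\binom ji\Delta^{j-i}f_i$. This system is triangular, so the functions $\pa_t^jg(\cdot,0)$, $j\le n$, can be prescribed freely in $\mathcal G$. We draw two consequences.
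\begin{itemize}
\item To each real polynomial $\pi(x',t)$ of degree at most $n$ we can associate linearly a solution $G_\pi$ such that $g_\pi$ has Taylor polynomial $\pi$ at $(0,0)$, to order $n$.
\item There is a solution $G^0$ such that $g^0$ has Taylor polynomial $1-D$, and $g^0(x',0)<1$ for $x'\ne0$. Indeed, by \eqref{D} the last inequality holds for $g_{1-D}$ outside a compact subset of $\R^{N-1}\setminus\{0\}$. It suffices to subtract a large multiple of $|x'|^{2n}e^{-|x'|^2/8}$ from its value at $t=0$.
\end{itemize}

\textit{Step 4: The nonlinear problem.} Let $\chi\in C_c^\infty(-2,2)$ be equal to $1$ on $[-1,1]$. Then $\chi(t)G^0$ and $\chi(t)G_\pi$ belong to $\mathcal X$. For small $\varepsilon>0$ and $|\pi|\le1$, the contraction principle solves
\[
G=\chi\big[\varepsilon(G^0+G_\pi)+e^tG^1\big],\qquad G^1=\mathcal T\big(\chi e^{-t}\mathcal N(G)\big),
\]
with $\|G^1\|_{\mathcal X}\le C\varepsilon^2$ and with $G^1$ continuous in $\pi$. For $|t|\le1$, the function $G$ solves \eqref{G}, and $g=\varepsilon(g^0+g_\pi)+e^tg^1$. By Brouwer's theorem, we may choose $\pi=O(\varepsilon)$ equal to the Taylor polynomial of $-\varepsilon^{-1}e^tg^1$ at $(0,0)$. Then $g/\varepsilon$ has Taylor polynomial $1-D$, and $g/\varepsilon=g^0+O(\varepsilon)$ in $C^{n+1}$.

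Now replace $G$ by $G-\varepsilon$, and hence $g$ by $g-\varepsilon$. By \eqref{D} and the choice of $g^0$, there are $\rho,T,c>0$ such that, for small $\varepsilon$ and $0\le\tau\le T$,
\begin{equation}\label{g}
\tfrac\varepsilon2D\le-g\le2\varepsilon D\quad\text{if }|x'|\le\rho,\qquad\qquad-g\ge c\varepsilon\quad\text{if }|x'|\ge\rho .
\end{equation}
Fix such an $\varepsilon$. For $t\in[-T,0)$, we have $\sup_{x'}g<0$, so \eqref{fourier} defines a bounded classical solution of \eqref{eq}. Since $h$ is real and bounded,
\[
|u(x,t)|\le Cg^{-2},\qquad u(0,x',t)\ge cg^{-2}.
\]
By \eqref{D} and \eqref{g}, $\|u(t)\|_{L^\infty}$ is comparable to $\tau^{-\gamma}$, and $u$ is bounded away from $x'=0$.

Finally, the amplitude $6ke^{kg+h}$ has its $j$-th derivative in $k$ bounded by $Ck^{1-j}$ for $j\le3$, uniformly in $g\le0$. We split the integral \eqref{fourier} smoothly at $k=1/|x_1|$, and integrate by parts three times in the high-frequency part. This gives $|u|\le Cx_1^{-2}$. So the origin is the only blow-up point, and Theorem \ref{th3} is proved. $\blacksquare$

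\end{document}
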